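\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\as}{as}

\title{The isometries of the space of affine classes\\ of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Banach--Mazur compactum of all convex bodies in $\R^n$, $n\geq 2$, has no isometry other than the identity, and that the same holds for the Gr\"unbaum distance. This confirms two conjectures of Kobos. Moreover, there are no non-trivial isometries between open subsets. The reason is that a generic convex body can be told apart from all other generic bodies by an arbitrarily small metric ball around it.
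\end{abstract}

\section{The main results}

Let $n\geq 2$, and let $\mathcal K_n$ be the set of convex bodies in $\R^n$, i.e., compact convex sets with non-empty interior. No central symmetry is assumed. We write $[L]$ for the set of images of $L\in\mathcal K_n$ under invertible affine maps. The \emph{Banach--Mazur distance} is
\begin{equation}\label{eq: BM}
d_{BM}(K,L):=\min\{r\geq 1 \ : \ A\subset K\subset rA+v \ \textup{ for some } A\in[L],\ v\in\R^n\}.
\end{equation}
It depends only on $[K]$ and $[L]$, and $d:=\log d_{BM}$ makes the set $\Q_n$ of affine classes into a compact metric space, the (non-symmetric) \emph{Banach--Mazur compactum}. Much of the work on this space concerns the size of distances; see \cite{LS26} for a survey and \cite{BK25} for estimates of the diameter. Here we determine its isometries.

\paragraph{Global isometries of $\Q_n$.} For the other classical metrics on convex bodies the isometries have long been known. The Hausdorff metric was treated by Schneider and by Gruber--Lettl \cite{Sc75,GL80}, with a recent extension to Banach spaces in \cite{CHLZ26}. The symmetric difference metric was treated by Gruber \cite{Gr78}.

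Kobos asked for the corresponding result for the Banach--Mazur distance, observing that the problem appears difficult already in the plane \cite[Section 4]{Ko20}. He conjectured that the identity is the only isometry of $\Q_n$. We are not aware of earlier progress on this conjecture in any dimension. (His question also has a version for centrally symmetric bodies, which concerns a different metric space and is not our subject.) Our first result proves the conjecture:

\begin{theorem}\label{thm: global}
If $F:\Q_n\to\Q_n$ preserves the Banach--Mazur distance, then $F$ is the identity.
\end{theorem}

Polarity preserves the distance between centrally symmetric bodies. It does not fix all their classes, since a strictly convex body with a corner has a smooth polar. For general bodies polarity depends on a choice of origin, and one may hope that a good choice makes it isometric. This is impossible:

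\begin{corollary}
Polarity of centrally symmetric bodies does not extend to a distance preserving map $\Q_n\to\Q_n$.
\end{corollary}

\paragraph{Non-existence of local isometries.} A space without global isometries can still have many local ones. For instance, the Gromov--Hausdorff space has trivial isometry group, by a theorem of Lowther and Ivanov--Tuzhilin, while small balls around its generic finite points have non-trivial isometries \cite{IT18}. This does not happen in $\Q_n$:

\begin{theorem}\label{thm: local}
Let $\mathcal U\subset\Q_n$ and $\mathcal V\subset\Q_{n'}$ be non-empty open sets, with $n,n'\geq2$. If $F:\mathcal U\to\mathcal V$ is a distance preserving bijection, then $n=n'$, $\mathcal U=\mathcal V$ and $F$ is the identity.
\end{theorem}

Both theorems come from a pointwise statement, in the spirit of Royden's theorem on Teichm\"uller space \cite{Ro71}. We say that $K\in\mathcal K_n$ is \emph{regular} if it is strictly convex, has $C^1$ boundary, and no invertible affine map other than the identity sends a non-empty open subset of $\partial K$ into $\partial K$. A generic body is regular (Lemma \ref{lem: generic}).

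\begin{theorem}\label{thm: pointwise}
Let $K\in\mathcal K_n$ and $K'\in\mathcal K_{n'}$ be regular. Suppose that $F$ is an isometry from an open ball centered at $[K]$ onto an open ball centered at $[K']$, with $F([K])=[K']$. Then $n=n'$ and $[K]=[K']$.
\end{theorem}

\paragraph{The Gr\"unbaum distance.} Allowing negative $r$ in \eqref{eq: BM} and minimizing $|r|$, one obtains the \emph{Gr\"unbaum distance} $d_G$ \cite{Gr63,GLMP04}. Its logarithm is another metric on $\Q_n$, and Kobos conjectured that this metric has no non-trivial isometries either \cite[Section 4]{Ko20}. Since Theorem \ref{thm: local} is local, it settles this conjecture too:

\begin{theorem}\label{thm: Grunbaum}
Theorems \ref{thm: global} and \ref{thm: local} hold with $d_G$ in place of $d_{BM}$.
\end{theorem}

\paragraph{Relation to the space of K\"ahler metrics.} The plan of the proof is taken from Darvas's classification of the isometries of the Mabuchi metric \cite{Da21}. Starting from Lempert's description of their differentials \cite{Le19}, Darvas shows that, after a normalization, these isometries preserve or reverse the order of potentials. He rules out the reversing ones, and identifies the others by following the points where the graphs of ordered potentials touch. We follow the points where the boundaries of nested convex bodies touch. This produces a map between pieces of $\partial K$ and $\partial K'$, together with a sign $\varepsilon$ that records whether inner and outer contacts are exchanged.

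Several new arguments are needed to carry this out. There is no differential to start from, and a point of $\Q_n$ is not a body: it can have many optimal positions relative to $K$, with different contact sets. We recover the contact sets from the way metric intervals intersect, at points where the position is unique on both sides of $F$. In addition, the center of the homothety in \eqref{eq: BM} is free to move, and it can reach $\partial K$, where inner and outer contacts collide. We detect this degeneration by a Helly property of intervals. The moving center is also the source of rigidity. By forcing it toward prescribed boundary points we exclude $\varepsilon=-1$, the sign that polarity would have, and we show that the boundary map is affine.

\section{Preliminaries}

We give $\mathcal K_n$ the Hausdorff topology. It is locally compact and second countable, the projection $\mathcal K_n\to\Q_n$ is continuous, and polytopes are dense. For standard facts on convex bodies we refer to \cite{Sc14}.

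\subsection{Regular bodies}

\begin{lemma}\label{lem: generic}
The classes of regular bodies form a dense $G_\delta$ subset of $\Q_n$.
\end{lemma}

\begin{proof}
By Klee's theorem, the strictly convex bodies with $C^1$ boundary form a dense $G_\delta$ subset of $\mathcal K_n$ \cite{Kl59}. Suppose that such a body $K$ is not regular, so that some $T\neq Id$ sends an open piece of $\partial K$ into $\partial K$. This piece lies in no hyperplane, hence $T$ moves one of its points. Therefore $K$ belongs to a set
$$\mathcal Z:=\{L\in\mathcal K_n \ : \ \partial L\cap O\neq\emptyset, \textup{ and } T(\partial L\cap O)\subset\partial L \textup{ for some } T\in\mathcal C\},$$
where $O$ is an open ball, $\mathcal C$ is a compact set of invertible affine maps, and $T(O)\cap O=\emptyset$ for all $T\in\mathcal C$. Countably many pairs $(O,\mathcal C)$ suffice.

Each $\mathcal Z$ consists of non-regular bodies. It is closed in the open set $\{L:\partial L\cap O\neq\emptyset\}$, hence $\sigma$-compact. It also has empty interior. Indeed, take a strictly convex body whose boundary meets $O$, and cut off a thin cap inside $O$. The new boundary contains a segment in $O$ and no segment outside $O$, so the new body is not in $\mathcal Z$.

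By Baire's theorem, the non-regular bodies form a $\sigma$-compact set with dense complement. This set is affine invariant, so its image in $\Q_n$ has the same two properties.
\end{proof}

For the rest of this section we fix a regular body $K$ and a point $o\in\inte K$. The outer unit normal $x\mapsto\nu_x$ is a homeomorphism from $\partial K$ to the unit sphere. For $y\in\partial K$ we put
$$g_y(z):=\langle\nu_y,y-z\rangle,\qquad z\in\R^n.$$
This affine function is non-negative on $K$, and $y$ is its only zero in $K$.

We will use the following consequence of regularity: \emph{an affine vector field that is tangent to $\partial K$ along a non-empty open set is zero}. Indeed, for small times its flow consists of affine maps that send a smaller open set into $\partial K$.

\subsection{Sandwiches and metric intervals}

Let $H_{c,r}(z):=c+r(z-c)$. A \emph{sandwich} with \emph{center} $c$ and \emph{ratio} $r>1$ is a pair of convex bodies $(A,B)$ with
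$$A\subset K\subset B=H_{c,r}A.$$
The contraction $H_{c,r}^{-1}$ maps $A$ into itself, so $c\in A$. Also, $H_{c,r}^{-1}K\subset A$ and $B\subset H_{c,r}K$. A \emph{position} of a point $a\in\Q_n\setminus\{[K]\}$ is a sandwich with $[A]=a$ and $\log r=d([K],a)$. Every such $a$ has at least one position.

Let $\Sigma:=\partial K\times\{-1,1\}$. For $\zeta=(x,\sigma)\in\Sigma$ we write $\bar\zeta:=(x,-\sigma)$. For $E\subset\Sigma$ we write $E_\pm:=\{x:(x,\pm1)\in E\}$ and $\supp E:=E_-\cup E_+$. We call $E$ \emph{admissible} if $E_-$ and $E_+$ are compact, non-empty and disjoint. As $\partial K$ is connected, the open set $\partial K\setminus\supp E$ is then non-empty.

The \emph{contact set} of a sandwich $(A,B)$ is the compact set $E\subset\Sigma$ given by
$$E_-:=A\cap\partial K,\qquad E_+:=\partial B\cap\partial K.$$
If $y\in E_+$, then $g_y\geq0$ on $B$, because a hyperplane supporting $B$ at $y$ also supports $K$. Evaluating at $H_{c,r}x\in B$, we obtain
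\begin{equation}\label{eq: slack}
g_y(c)\leq\frac{r}{r-1}\,g_y(x),\qquad x\in E_-,\ y\in E_+.
\end{equation}
We say that the sandwich is \emph{pinched} at $x$ if $x\in E_-\cap E_+$. By \eqref{eq: slack} this forces $c=x$. A sandwich of polytopes is never pinched. Otherwise $x$, an extreme point of $K$, would be a vertex of $A$ and hence of $B=H_{x,r}A$, whereas $B$ has only one supporting hyperplane at $x$.

For admissible $E$ and $c\in K$, inequality \eqref{eq: slack} leads us to define
$$\kappa(E,c):=\max_{x\in E_-,\ y\in E_+}\frac{g_y(c)}{g_y(x)},\qquad \kappa(E):=\min_{c\in K}\kappa(E,c).$$
The function $c\mapsto\kappa(E,c)$ is continuous.

The metric objects that we compare with sandwiches are the intervals
$$I(a):=\{u\in\Q_n\setminus\{[K]\} \ : \ d([K],u)+d(u,a)=d([K],a)\},\qquad a\neq[K].$$
Note that $a\in I(a)$, and that $I(u)\subset I(a)$ for $u\in I(a)$. We say that a sandwich $(A,B)$ \emph{refines} a sandwich $(\tilde A,\tilde B)$ if $\tilde A\subset A$ and $B\subset\tilde B$. In this case the contact set of $(A,B)$ contains that of $(\tilde A,\tilde B)$.

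\begin{lemma}\label{lem: interval} Let $a\neq[K]$.\\
(i) If $u\in I(a)$, then every position of $u$ refines some position of $a$.\\
(ii) A sandwich that refines a position of $a$ is a position of a point of $I(a)$.
\end{lemma}

\begin{proof}
Let $(A,HA)$ be a position of $u\in I(a)$. There are $\tilde A\in a$ and a map $G(z)=e^{d(u,a)}z+v$ with $\tilde A\subset A\subset G\tilde A$. Then $(\tilde A,HG\tilde A)$ is a position of $a$, and it is refined by $(A,HA)$. This gives (i).

For (ii), let $(A,HA)$, of ratio $\rho$, refine the position $(\tilde A,\tilde H\tilde A)$ of $a$, of ratio $r$. Then $\tilde A\subset A\subset H^{-1}\tilde H\tilde A$. Hence $d([A],a)\leq\log(r/\rho)$, while $d([K],[A])\leq\log\rho$. By the triangle inequality both are equalities.
\end{proof}

\begin{lemma}\label{lem: construction}
Let $P\subset K\subset R$ be closed convex sets. Let $c\in K$, $\rho>1$ and $H:=H_{c,\rho}$, and suppose that $HP\subset R$. Then
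$$A_{\min}:=\conv(P\cup H^{-1}K)\ \subset\ A_{\max}:=K\cap H^{-1}R.$$
Every convex body $A$ between these two gives a sandwich $(A,HA)$ with $P\subset A$ and $HA\subset R$. If $c\in\inte K$ and $A=\frac12(A_{\min}+A_{\max})$, then its contact set is given by $E_-=P\cap\partial K$ and $E_+=\partial R\cap\partial K$.
\end{lemma}

\begin{proof}
The inclusions are immediate, and they give $P\cap\partial K\subset E_-$ and $\partial R\cap\partial K\subset E_+$. Let $c$ and $A$ be as in the last sentence. A point $x\in E_-$ is extreme in $K$, so it lies in $A_{\min}$, and then in $P\cup H^{-1}K$. Since $H^{-1}K\subset\inte K$, we get $x\in P$. Next, a point $y\in\partial K\setminus\partial R$ lies in $HA_{\min}$ and in the interior of $HA_{\max}=HK\cap R$. Hence $y\in\inte HA$, and $y\notin E_+$.
\end{proof}

\begin{corollary}\label{cor: realize} Let $E$ be admissible.\\
(i) Suppose that each of $a_1,\dots,a_m$ has a position whose contact set lies in $E$. Then $\bigcap_i I(a_i)$ contains points arbitrarily close to $[K]$ that have a position with contact set $E$.\\
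(ii) A sandwich with ratio $r$ and contact set $E$ exists if $\frac r{r-1}>\kappa(E)$, and only if $\frac r{r-1}\geq\kappa(E)$.
\end{corollary}

\begin{proof}
Let $(A_i,B_i)$ be the positions in (i), and put
$$P:=\conv\Big(E_-\cup\bigcup_iA_i\Big),\qquad R:=\bigcap_{y\in E_+}\{g_y\geq0\}\cap\bigcap_iB_i.$$
Strict convexity of $K$ and compactness of $E_+$ give $P\cap\partial K=E_-$ and $\partial R\cap K=E_+$. Thus the compact set $P$ lies in $\inte R$, and $H_{o,\rho}P\subset R$ for all $\rho$ close to $1$. Now (i) follows from Lemmas \ref{lem: construction} and \ref{lem: interval}(ii).

For the existence in (ii), take $P$ and $R$ as above with $m=0$, and pick $c\in\inte K$ with $\kappa(E,c)<\frac r{r-1}$. Then $H_{c,r}P\subset R$, so Lemma \ref{lem: construction} applies. The converse is \eqref{eq: slack}.
\end{proof}

\subsection{Locked points}

Let $\mathfrak g$ be the vector space of pairs $Y=(Y_-,Y_+)$ of affine vector fields on $\R^n$ whose difference is constant. For small $t$ the maps $Id+tY_-$ and $Id+tY_+$ move the two bodies of a sandwich, keeping their class and their ratio. The rate at which the inclusion at a contact point $\zeta=(x,\sigma)$ gets violated is the linear functional
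$$\ell_\zeta(Y):=-\sigma\langle\nu_x,Y_\sigma(x)\rangle.$$
We call $E\subset\Sigma$ \emph{balanced} if for every $Y\in\mathfrak g$ there is $\zeta\in E$ with $\ell_\zeta(Y)\geq0$. We call it \emph{locking} if for every $Y\neq0$ there is $\zeta\in E$ with $\ell_\zeta(Y)>0$. Locking sets are balanced. By compactness of the unit sphere of $\mathfrak g$, every locking set has a finite locking subset, and small perturbations of a finite locking set are locking.

The next lemma is a first order condition of John's type; compare \cite{GLMP04,GK24}.

\begin{lemma}\label{lem: balanced}
The contact set of a position is balanced.
\end{lemma}

\begin{proof}
Let $(A,B)$ be a position, with ratio $r$ and contact set $E$. Suppose that $\ell_\zeta(Y)<0$ for all $\zeta\in E$, and let $T_\pm:=Id+tY_\pm$.

If $\langle\nu_x,w\rangle<0$, then $x+t_0w\in\inte K$ for some $t_0>0$. By convexity, $p+tw'\in\inte K$ for all $p\in K$ near $x$, all $w'$ near $w$ and all $t\in(0,t_0]$. We apply this with $w=Y_-(x)$ for $x\in E_-$, and with $w=-Y_+(x)$ for $x\in E_+$, noting that $T_+^{-1}p=p-tY_+(T_+^{-1}p)$. The points of $A$ outside a neighborhood of $E_-$ lie in a compact subset of $\inte K$. Likewise, the points of $K$ outside a neighborhood of $E_+$ lie in a compact subset of $\inte B$. So for small $t>0$ we have $T_-A\subset\inte K$ and $K\subset T_+B$. As $T_+B$ is a translate of $rT_-A$, a slight dilation of $T_-A$ gives $d_{BM}(K,A)<r$, a contradiction.
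\end{proof}

\begin{lemma}\label{lem: locking sets}
If $E$ is balanced, then $E_-$ and $E_+$ are non-empty. If $E$ is also admissible, then there is a finite admissible locking set $S$, with $\supp S\cap\supp E=\emptyset$, that has no balanced proper subset.
\end{lemma}

\begin{proof}
For a sign $\sigma$ and $v\in\R^n$, define $Z\in\mathfrak g$ by $Z_\sigma(x)=\sigma(x-o)$ and $Z_{-\sigma}=Z_\sigma-\sigma v$. Then
\begin{equation}\label{eq: Z}
\ell_{(x,\sigma)}(Z)=-g_x(o)<0,\qquad \ell_{(x,-\sigma)}(Z)=g_x(o)-\langle\nu_x,v\rangle.
\end{equation}
The first inequality shows that both signs occur in a balanced set.

Now let $E$ be admissible and balanced, and let $W:=\partial K\setminus\supp E$. We claim that $W\times\{-1,1\}$ is locking. Suppose that $Y\in\mathfrak g$ satisfies
$$\langle\nu_x,Y_-(x)\rangle\leq0\leq\langle\nu_x,Y_+(x)\rangle,\qquad x\in W,$$
and let $w:=Y_+-Y_-$. If $w\neq0$, then the connected set $\{x:\langle\nu_x,w\rangle<0\}$ misses $W$. So it lies in $E_\sigma$ for one sign $\sigma$, together with its closure. Then $\langle\nu_x,w\rangle>0$ on the compact set $E_{-\sigma}$. Taking for $v$ a large multiple of $w$ in \eqref{eq: Z}, we see that $E$ is not balanced. Thus $w=0$. Now $Y_-=Y_+$ is tangent to $\partial K$ along $W$, so $Y=0$, proving the claim.

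Consequently, for some $m$ there are locking tuples $\zeta_1,\dots,\zeta_m\in W\times\{-1,1\}$ with distinct base points, and these tuples form an open set. Choose one for which the number of linearly independent subfamilies of $(\ell_{\zeta_i})_i$ is maximal. Since independence is an open condition, every dependent subfamily stays dependent under small perturbations of the tuple.

Let $S$ be a minimal balanced subset of this tuple. By the separation theorem, a finite set is balanced exactly when $0$ is a convex combination of its functionals. So $\sum_{\zeta\in S}\lambda_\zeta\ell_\zeta=0$ with all $\lambda_\zeta>0$. Every proper subfamily is independent, since otherwise we could subtract a multiple of a second relation and obtain a smaller balanced set.

To see that $S$ is locking, suppose that $\ell_\zeta(Y)\leq0$ for all $\zeta\in S$. Then all these numbers vanish. Given $\zeta=(x,\sigma)\in S$ and $x'\in\partial K$ near $x$, the family stays dependent when $\zeta$ is replaced by $(x',\sigma)$. Hence $\ell_{(x',\sigma)}$ lies in the span of the other functionals, and it vanishes on $Y$. So $Y_\sigma$ is tangent to $\partial K$ near $x$, and $Y_\sigma=0$. Both signs occur in $S$, hence $Y=0$.
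\end{proof}

We say that $a\neq[K]$ is \emph{locked} if every $u\in I(a)$ has exactly one position, and the contact set of the position of $a$ is locking. We then denote this contact set by $E(a)$. By Lemma \ref{lem: interval}(i),
\begin{equation}\label{eq: heredity}
a \textup{ is locked and } u\in I(a)\quad\Longrightarrow\quad u \textup{ is locked and } E(u)\supset E(a).
\end{equation}
The following criterion is an analog of strong uniqueness in Chebyshev approximation.

\begin{lemma}\label{lem: locked}
For every finite locking set $S$ there is $\delta>0$ with the following property. Suppose that a sandwich has ratio less than $1+\delta$, and that for each $(x,\sigma)\in S$ its contact set contains a point $(x',\sigma)$ with $|x'-x|<\delta$. Then it is the position of a locked point.
\end{lemma}

\begin{proof}
We first show that, for small $\delta$, such a sandwich is the only one with its class and its ratio. Otherwise there are sandwiches $(A_j,B_j)\neq(\tilde A_j,\tilde B_j)$ with the same class and ratio, such that $(A_j,B_j)$ satisfies the hypothesis with $\delta=1/j$. All four sequences of bodies converge to $K$. We have $\tilde A_j=T_{j,-}A_j$ and $\tilde B_j=T_{j,+}B_j$ for affine maps $T_{j,\pm}$ with the same linear part. These maps are bounded and their limit points preserve $K$, so $T_{j,\pm}\to Id$ by regularity. After passing to a subsequence,
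$$T_{j,\pm}=Id+t_jY_{j,\pm},\qquad 0<t_j\to0,\qquad Y_j\to Y\in\mathfrak g\setminus\{0\}.$$
Pick $\zeta=(x,\sigma)\in S$ with $\ell_\zeta(Y)>0$, and contact points $(x_j,\sigma)$ of $(A_j,B_j)$ with $x_j\to x$. If $\sigma=-1$, then $T_{j,-}x_j\in K$, so $\langle\nu_{x_j},Y_{j,-}(x_j)\rangle\leq0$. If $\sigma=1$, then $p_j:=T_{j,+}^{-1}x_j\in B_j$, so
$$0\leq g_{x_j}(p_j)=t_j\langle\nu_{x_j},Y_{j,+}(p_j)\rangle.$$
In both cases we get $\ell_\zeta(Y)\leq0$ in the limit, a contradiction.

Fix such a $\delta$, small enough that the contact sets in question are locking, and let $(A,B)$ satisfy the hypothesis, with ratio $r$. If $d_{BM}(K,A)<r$, we could dilate the outer body in \eqref{eq: BM} about different points and get infinitely many sandwiches with class $[A]$ and ratio $r$. So $(A,B)$ is a position of $[A]$, and the only one. By Lemma \ref{lem: interval}(i), any position of a point $u\in I([A])$ again satisfies the hypothesis, hence it is the only position of $u$.
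\end{proof}

In particular, given a locking set $C$, all sandwiches with ratio close enough to $1$ and contact set containing $C$ are positions of locked points.

\begin{corollary}\label{cor: open}
Every neighborhood of $[K]$ contains a non-empty open set of locked points.
\end{corollary}

\begin{proof}
The contact set of a position of a polytope is balanced and admissible. So Lemma \ref{lem: locking sets} gives a finite admissible locking set $S$ with no balanced proper subset. Let $\delta$ be as in Lemma \ref{lem: locked}. By Corollary \ref{cor: realize}(ii) there are locked points $b$ arbitrarily close to $[K]$, with $E(b)=S$ and ratio less than $1+\delta$.

Let $b_j\to b$, and choose positions of $b_j$, with contact sets $E_j$. By Blaschke's selection theorem and the uniqueness of the position of $b$, these positions converge to that of $b$. So every Hausdorff limit point of the sets $E_j$ is contained in $S$. It is balanced by Lemma \ref{lem: balanced}, hence equal to $S$. Thus $E_j\to S$, and Lemma \ref{lem: locked} shows that $b_j$ is locked for large $j$.
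\end{proof}

The position of a locked point may be pinched. We show next that the metric detects this.

\begin{proposition}\label{prop: Helly}
Let $a$ be locked. Then $E(a)$ is admissible if and only if there are $u_1,u_2,u_3\in I(a)$ such that $I(u_1),I(u_2),I(u_3)$ meet pairwise but have no common point.
\end{proposition}

\begin{proof}
Let $u_i\in I(a)$, $i\in J$, be finitely many points, with positions $(A_i,B_i)$. Then $\bigcap_{i\in J}I(u_i)\neq\emptyset$ if and only if there are $c\in K$ and $\rho>1$ with
\begin{equation}\label{eq: Helly}
H_{c,\rho}A_i\subset B_j\quad\textup{ for all } i,j\in J.
\end{equation}
Indeed, the position $(A,HA)$ of a common point refines every $(A_i,B_i)$, so $HA_i\subset HA\subset B_j$. For the converse, apply Lemma \ref{lem: construction} to $P=\conv\bigcup_iA_i$ and $R=\bigcap_jB_j$, and then Lemma \ref{lem: interval}(ii).

Since $A_i\subset B_j$, each inclusion in \eqref{eq: Helly} persists when $\rho$ decreases toward $1$. If $A_i\cap\partial B_j=\emptyset$, the inclusion holds for any $c$, once $\rho$ is close to $1$. If $x\in A_i\cap\partial B_j$, it forces $c=x$, as in \eqref{eq: slack}.

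Suppose that $E(a)$ is not admissible, so that the position of $a$ is pinched at some $z$. By \eqref{eq: heredity}, all $(A_i,B_i)$ are pinched at $z$. If \eqref{eq: Helly} holds for each pair of indices in $\{1,2,3\}$, then $c=z$ for each pair. Taking the smallest of the three ratios, \eqref{eq: Helly} holds for $J=\{1,2,3\}$.

Now suppose that $E:=E(a)$ is admissible, and let $(A,B)$ be the position of $a$. Pick distinct points $x_2,x_3\in\partial K\setminus\supp E$. For $j=2,3$, Corollary \ref{cor: realize}(i) gives $u_j\in I(a)$ with $E(u_j)=E\cup\{(x_j,1)\}$. Since $A\cup\{x_2,x_3\}\subset\inte B$, we can pick $H=H_{o,r}$ with $r>1$ that maps this set into $B$. Put
$$A_1:=\conv\big(A\cup H^{-1}K\cup\{x_2,x_3\}\big),\qquad B_1:=HA_1.$$
By Lemmas \ref{lem: construction} and \ref{lem: interval}(ii), this is the position of some $u_1\in I(a)$. It is not pinched, as its center is $o$, and $A_1\cap\partial K=E_-\cup\{x_2,x_3\}$. Therefore the only non-empty sets of the form $A_i\cap\partial B_j$ are
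$$A_1\cap\partial B_2=\{x_2\},\qquad A_1\cap\partial B_3=\{x_3\}.$$
It follows that \eqref{eq: Helly} can be satisfied for $J=\{2,3\}$, but not for $J=\{1,2,3\}$. For $J=\{1,j\}$ it is satisfied with $c=x_j$ and $\rho$ close to $1$, because $A_1$ is the convex hull of $x_j$ and a compact subset of $\inte B_j$.
\end{proof}

\section{Proof of Theorem \ref{thm: pointwise}}

Let $F:\mathcal B\to\mathcal B'$ be the isometry of balls in the statement. For points of $\mathcal B'$, all notions of Section 2 refer to $K'$, and we write $\nu'$ and $g'$ for the analogs of $\nu$ and $g$. For $a\in\mathcal B\setminus\{[K]\}$ we have $I(a)\subset\mathcal B$ and
$$F(I(a))=I(F(a)).$$
Everything that we prove about $F$ also applies to $F^{-1}$.

We first show that $F$ acts on contact sets, and that this action comes from a map of boundary points and a sign $\varepsilon$. Then we treat the two values of $\varepsilon$ in turn.

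\subsection{The action on contact sets}

We call $a\in\mathcal B$ an \emph{anchor} if $a$ and $F(a)$ are locked and both $E(a)$ and $E(F(a))$ are admissible. By Proposition \ref{prop: Helly}, if $a$ and $F(a)$ are locked, it is enough that one of the two contact sets is admissible. Together with \eqref{eq: heredity}, this gives:
\begin{equation}\label{eq: anchor}
\begin{gathered}
\textup{if $a$ is an anchor, $u\in I(a)$, and one of $E(u)$, $E(F(u))$ is admissible,}\\
\textup{then $u$ is an anchor.}
\end{gathered}
\end{equation}
Let $\mathcal E$ and $\mathcal E'$ be the families of the sets $E(a)$ and $E(F(a))$, respectively, where $a$ runs through the anchors. By Corollary \ref{cor: realize}(i) and \eqref{eq: anchor}, each family contains all admissible supersets of its members.

\begin{proposition}\label{prop: monotone}
For anchors $a,b$ we have $E(a)\subset E(b)$ if and only if $E(F(a))\subset E(F(b))$. Consequently, $\Phi(E(a)):=E(F(a))$ defines an order isomorphism $\Phi:\mathcal E\to\mathcal E'$.
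\end{proposition}

\begin{proof}
Suppose that $E(a)\subset E(b)$ and $\zeta\in E(F(a))\setminus E(F(b))$. Then $E(F(b))\cup\{\bar\zeta\}$ is admissible. By Corollary \ref{cor: realize}(i) and \eqref{eq: anchor}, it equals $E(F(u))$ for some anchor $u\in I(b)$. Since $E(u)\supset E(b)\supset E(a)$, the same two facts give an anchor $w\in I(u)\cap I(a)$ with $E(w)=E(u)$. By \eqref{eq: heredity}, the admissible set $E(F(w))$ contains both $\zeta$ and $\bar\zeta$, which is absurd. The converse follows by symmetry.
\end{proof}

We do not know that $F$ sends locked points to locked points. The next lemma serves as a substitute.

\begin{lemma}\label{lem: transfer} Let $b\in\mathcal B$ be locked.\\
(i) If an admissible locking set $E'$ contains the contact set of some position of $F(b)$, then $E'\in\mathcal E'$ and $\Phi^{-1}(E')\supset E(b)$.\\
(ii) If $E(b)\subset E\in\mathcal E$, then $F(b)$ has a position with contact set $D'\subset\Phi(E)$. If $E(b)=E$, then $D'=\Phi(E)$.
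\end{lemma}

\begin{proof}
By Corollary \ref{cor: realize}(i) and Lemma \ref{lem: locked}, the set $E'$ in (i) equals $E(u')$ for some locked $u'\in I(F(b))$. The point $u:=F^{-1}(u')$ lies in $I(b)$, so it is locked. Hence $u$ is an anchor, and $\Phi^{-1}(E')=E(u)\supset E(b)$.

For (ii), let $a$ be an anchor with $E(a)=E$. By Corollary \ref{cor: realize}(i) and \eqref{eq: anchor} there is an anchor $u\in I(a)\cap I(b)$ with $E(u)=E$. The position of $F(u)$ refines a position of $F(b)$, whose contact set $D'$ therefore lies in $\Phi(E)$.

Suppose that $E(b)=E$ and $\zeta\in\Phi(E)\setminus D'$. The set $D'\cup\{\bar\zeta\}$ is admissible and balanced, so by Lemma \ref{lem: locking sets} it lies in an admissible locking set $E'$. Part (i) gives $\Phi^{-1}(E')\supset E$. Thus $E'\supset\Phi(E)$ contains both $\zeta$ and $\bar\zeta$, a contradiction.
\end{proof}

\begin{corollary}\label{cor: nonempty}
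The family $\mathcal E$ is non-empty.
\end{corollary}

\begin{proof}
By Corollary \ref{cor: open} and the density of polytopes, there is a locked $b\in\mathcal B$ such that $F(b)$ is the class of a polytope. The contact set of a position of $F(b)$ is then admissible and balanced. We enlarge it to an admissible locking set by Lemma \ref{lem: locking sets}, and apply Lemma \ref{lem: transfer}(i).
\end{proof}

\subsection{The boundary map}

We fix $C\in\mathcal E$ and put
$$C':=\Phi(C),\qquad \Omega:=\partial K\setminus\supp C,\qquad \Omega':=\partial K'\setminus\supp C'.$$

\begin{proposition}\label{prop: point map}
There are a homeomorphism $\theta:\Omega\to\Omega'$ and a locally constant function $\varepsilon:\Omega\to\{-1,1\}$ such that, for all admissible $E\supset C$,
$$\Phi(E)=C'\cup\{(\theta(x),\varepsilon(x)\sigma) \ : \ (x,\sigma)\in E\setminus C\}.$$
\end{proposition}

\begin{proof}
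The map $\Phi$ is an order isomorphism between the admissible supersets of $C$ and those of $C'$. The minimal proper ones are the sets $C\cup\{\zeta\}$ with $\zeta\in\Omega\times\{-1,1\}$. Hence there is a bijection $\Theta:\Omega\times\{-1,1\}\to\Omega'\times\{-1,1\}$ with $\Phi(E)=C'\cup\Theta(E\setminus C)$. The sets $C\cup\{\zeta\}$ and $C\cup\{\eta\}$ have no common admissible superset exactly when $\eta=\bar\zeta$. So $\Theta$ commutes with $\zeta\mapsto\bar\zeta$, which means that $\Theta(x,\sigma)=(\theta(x),\varepsilon(x)\sigma)$ for a bijection $\theta$ and a function $\varepsilon$.

By symmetry, it remains to show that $\Theta$ is continuous. Let $\zeta_j\to\zeta$ in $\Omega\times\{-1,1\}$, and let $Z_m:=\{\zeta\}\cup\{\zeta_j:j\geq m\}$. For large $m$ only one sign occurs in $Z_m$. Then $C\cup Z_m$ is admissible, and it stays so when the sign of $Z_m$ is switched. The images of these two sets under $\Phi$ are compact. So a point $\eta\notin\Theta(Z_m)$ in the closure of $\Theta(Z_m)$ would satisfy both $\eta\in C'$ and $\bar\eta\in C'$. This shows that $\Theta(Z_m)$ is compact. Therefore all limit points of $\Theta(\zeta_j)$ lie in $\bigcap_m\Theta(Z_m)=\{\Theta(\zeta)\}$.
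\end{proof}

So far we have used only that $F$ is a homeomorphism preserving intervals. The values of the distance enter now.

\begin{proposition}\label{prop: kappa}
There is $\kappa_0>1$ such that, for all admissible $E\supset C$ and $z\in\partial K\setminus\supp E$,
\begin{equation}\label{eq: kappa z}
\max\{\kappa(E,z),\kappa_0\}=\max\{\kappa(\Phi(E),\theta(z)),\kappa_0\}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem: locked} there is $r_0>1$ such that all sandwiches with ratio less than $r_0$ and contact set containing $C$ are positions of locked points of $\mathcal B$, and likewise for $C'$ and $\mathcal B'$. Let $\kappa_0:=\frac{r_0}{r_0-1}$.

Suppose that $\frac r{r-1}>\max\{\kappa(E),\kappa_0\}$. Corollary \ref{cor: realize}(ii) gives a locked $b\in\mathcal B$ with $E(b)=E$ and $d([K],b)=\log r$. By Lemma \ref{lem: transfer}(ii), $\Phi(E)$ is the contact set of a position of $F(b)$. This position has ratio $r$, so $\frac r{r-1}\geq\kappa(\Phi(E))$. Varying $r$, and then exchanging the roles of $K$ and $K'$, we obtain
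\begin{equation}\label{eq: kappa}
\max\{\kappa(E),\kappa_0\}=\max\{\kappa(\Phi(E)),\kappa_0\}.
\end{equation}

Now we force the center to $z$, by placing two contacts of opposite sign near it. Let $p_j\neq q_j$ be points of $\partial K\setminus\supp E$ tending to $z$, and let $E_j:=E\cup\{(p_j,-1),(q_j,1)\}$. We claim that
\begin{equation}\label{eq: limit}
\max\{\kappa(E_j),1\}\to\max\{\kappa(E,z),1\}.
\end{equation}
Consider the quotients $g_y(q_j)/g_y(x)$ that define $\kappa(E_j,q_j)$. Those with $y=q_j$ vanish, and those with $x=p_j$, $y\in E_+$ tend to $1$ uniformly. The maximum of the others is $\kappa(E,q_j)$. Hence $\limsup_j\kappa(E_j)\leq\max\{\kappa(E,z),1\}$. On the other hand, if $\kappa(E_j)=\kappa(E_j,c_j)$, then
$$g_{q_j}(c_j)\leq\kappa(E_j)\,g_{q_j}(p_j)\to0.$$
Since $z$ is the only zero of $g_z$ in $K$, we get $c_j\to z$. Thus $\kappa(E_j)\geq\kappa(E,c_j)\to\kappa(E,z)$, proving \eqref{eq: limit}.

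By Proposition \ref{prop: point map}, for large $j$ the set $\Phi(E_j)$ arises from $\Phi(E)$ by adding two points of opposite sign, and these tend to $\theta(z)$. So \eqref{eq: limit} applies to $\Phi(E_j)$ as well. Writing \eqref{eq: kappa} for $E_j$ and letting $j\to\infty$, we obtain \eqref{eq: kappa z}.
\end{proof}

Let $x_0,z\in\Omega$ be distinct. We apply \eqref{eq: kappa z} to $E=C\cup\{(x,-1),(y,1)\}$, where $x\neq y$ tend to $x_0$. Among the quotients that define $\kappa(E,z)$, the quotient $g_y(z)/g_y(x)$ tends to infinity. All others stay bounded, because $x_0\notin\supp C$. The same reasoning applies to $\Phi(E)$. So for all $x\neq y$ in a neighborhood of $x_0$, depending on $z$, we have
\begin{equation}\label{eq: dichotomy}
\frac{g_y(z)}{g_y(x)}=\frac{g'_{\theta(y)}(\theta(z))}{g'_{\theta(y)}(\theta(x))}\ \ \textup{ if }\varepsilon(x_0)=1,\qquad
\frac{g_y(z)}{g_y(x)}=\frac{g'_{\theta(x)}(\theta(z))}{g'_{\theta(x)}(\theta(y))}\ \ \textup{ if }\varepsilon(x_0)=-1.
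\end{equation}

\subsection{Isometries with $\varepsilon=-1$}

For one fixed center $z$, the second identity in \eqref{eq: dichotomy} is the relation between a body and its polar. It cannot hold for two centers at once:

\begin{proposition}\label{prop: no reversal}
There is no $x_0\in\Omega$ with $\varepsilon(x_0)=-1$.
\end{proposition}

\begin{proof}
Suppose that $\varepsilon(x_0)=-1$, and pick distinct $z_1,z_2\in\Omega\setminus\{x_0\}$. Dividing the identities \eqref{eq: dichotomy} for $z_1$ and $z_2$, we get
$$\frac{g_y(z_1)}{g_y(z_2)}=\frac{g'_{\theta(x)}(\theta(z_1))}{g'_{\theta(x)}(\theta(z_2))}$$
for all $x\neq y$ in an open neighborhood $V\subset\Omega$ of $x_0$. The left side depends only on $y$ and the right side only on $x$, so both equal a constant $\lambda$. In terms of the support function $h_K$, the identity $g_y(z_1)=\lambda g_y(z_2)$ says that
$$(1-\lambda)h_K(\xi)=\langle\xi,z_1-\lambda z_2\rangle$$
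on the open cone $\{t\nu_y:t>0,\ y\in V\}$. As $K$ is strictly convex, $h_K$ is differentiable there, with $\nabla h_K(\nu_y)=y$. Hence $(1-\lambda)y=z_1-\lambda z_2$ for all $y\in V$. This forces $\lambda=1$ and $z_1=z_2$, a contradiction.
\end{proof}

\subsection{Isometries with $\varepsilon=1$}

\begin{proposition}\label{prop: affine}
We have $n=n'$, and $\theta$ is the restriction of an invertible affine map $T$. Moreover, $g'_{Ty}\circ T$ is a positive multiple of $g_y$ for each $y\in\Omega$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop: no reversal}, the first identity in \eqref{eq: dichotomy} applies at every point of $\Omega$. Given $y\in\Omega$, we use it with $x_0=y$, for two values of $z$ and a common $x$. It shows that $g'_{\theta(y)}(\theta(z))/g_y(z)$ does not depend on $z\in\Omega\setminus\{y\}$. So there is $\lambda(y)>0$ with
\begin{equation}\label{eq: affine}
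\langle\nu'_{\theta(y)},\theta(y)-\theta(z)\rangle=\lambda(y)g_y(z),\qquad z\in\Omega.
\end{equation}
The right side is affine in $z$, and the vectors $\nu'_{\theta(y)}$, $y\in\Omega$, span $\R^{n'}$. Hence $\theta$ is the restriction of an affine map $T$. The same holds for $\theta^{-1}$. Neither $\Omega$ nor $\Omega'$ lies in a hyperplane, so the two affine maps are inverse to each other. For the same reason \eqref{eq: affine} gives $g'_{Ty}\circ T=\lambda(y)g_y$ on all of $\R^n$.
\end{proof}

This identifies only a part of $\partial K$ with a part of $\partial K'$, since we have no control on the size of $C$. We finish by using this partial identification to replace $C$ with a finite set.

\begin{proof}[Proof of Theorem \ref{thm: pointwise}]
By Corollary \ref{cor: nonempty} we can pick $C\in\mathcal E$. Let $T$ be as in Proposition \ref{prop: affine}. Sandwiches, contact sets and locking sets are all transported by invertible affine maps, so we may replace $K'$ by $T^{-1}K'$. Then $\Omega=\Omega'$, $\theta=Id$ and $\varepsilon=1$, and $\nu'=\nu$ on $\Omega$.

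By Lemma \ref{lem: locking sets} there is a finite admissible locking set $S$ with $\supp S\subset\Omega$. As the normals agree on $\Omega$, the set $S$ is locking for $K'$ too. By Corollary \ref{cor: realize}(ii) and Lemma \ref{lem: locked}, there is a locked $b\in\mathcal B$ with $E(b)=S$, whose ratio is so close to $1$ that Lemma \ref{lem: locked} also applies to $K'$ and $S$ at this ratio.

By Lemma \ref{lem: transfer}(ii), $F(b)$ has a position with contact set $D'\subset\Phi(C\cup S)=C'\cup S$. If some $\zeta\in S$ were missing from $D'$, then Lemma \ref{lem: transfer}(i) would give
$$S=E(b)\subset\Phi^{-1}\big(C'\cup(S\setminus\{\zeta\})\big)=C\cup(S\setminus\{\zeta\}),$$
which is false. So $S\subset D'$, and $F(b)$ is locked. Hence $b$ is an anchor, and $S\in\mathcal E$.

Now we apply Proposition \ref{prop: affine} with $S$ in place of $C$. It gives an invertible affine map $\tilde T$ that sends all but finitely many points of $\partial K$ into $\partial K'$. By continuity $\partial(\tilde TK)\subset\partial K'$, and in particular $\tilde TK\subset K'$. Each ray from an interior point of $\tilde TK$ meets each of the two boundaries exactly once, so $\tilde TK=K'$.
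\end{proof}

\section{Proof of Theorems \ref{thm: global}, \ref{thm: local} and \ref{thm: Grunbaum}}

\begin{proof}[Proof of Theorem \ref{thm: local}]
Since $F$ is a homeomorphism, Lemma \ref{lem: generic} and Baire's theorem show that $a$ and $F(a)$ are both regular for a dense set of $a\in\mathcal U$. For such $a$, the map $F$ sends a small ball centered at $a$ onto the ball of the same radius centered at $F(a)$. Theorem \ref{thm: pointwise} gives $n=n'$ and $F(a)=a$. By continuity $F$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: global}]
A distance preserving map of a compact metric space into itself is onto \cite[Theorem 1.6.14]{BBI01}. So Theorem \ref{thm: local} applies with $\mathcal U=\mathcal V=\Q_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: Grunbaum}]
Let $\as(L):=\min\{t>0:L\subset-tL+v\textup{ for some }v\}$ be the Minkowski asymmetry of $L$. It is affine invariant, and it is greater than $1$ unless $L$ is centrally symmetric. Chaining inclusions gives $\as(K)\leq d_{BM}(K,L)\as(L)$, so $\as$ is continuous on $\Q_n$.

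Suppose that $A\subset K\subset rA+v$ with $A\in[L]$ and $r<0$. Then $|r|\geq\as(L)$. Using $A\subset rA+v$ once more, we also get $A\subset K\subset r^2A+(r+1)v$. Therefore
\begin{equation}\label{eq: comparison}
\min\{d_{BM}(K,L),\as(L)\}\leq d_G(K,L)\leq d_{BM}(K,L)\leq d_G(K,L)^2.
\end{equation}
In particular, the two distances define the same compact topology. A regular body is not centrally symmetric. So by \eqref{eq: comparison}, its class has a neighborhood in which $d_G=d_{BM}$ for all pairs of points.

Let $F:\mathcal U\to\mathcal V$ be a bijection between non-empty open sets that preserves $d_G$. As before, $a$ and $F(a)$ are both regular for a dense set of $a\in\mathcal U$. For such $a$, the map $F$ restricts to a bijection between open neighborhoods of $a$ and $F(a)$ that preserves $d_{BM}$. Theorem \ref{thm: local} gives $n=n'$ and $F(a)=a$, hence $F$ is the identity. The global statement follows from compactness, as in the proof of Theorem \ref{thm: global}.
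\end{proof}

\end{document}
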